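\documentclass[twoside,10pt]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\def\Z{\mathbb{Z}}
\def\A{\mathbb{A}}
\def\TT{\mathbb{T}}
\def\OO{\mathcal{O}}
\def\gm{\mathbb{G}_m}
\def\one{\mathbf{1}}
\def\KM{\mathrm{K}^{\mathrm{M}}}
\def\KMW{\mathrm{K}^{\mathrm{MW}}}
\def\sKM{\mathbf{K}^{\mathrm{M}}}
\def\sKMW{\mathbf{K}^{\mathrm{MW}}}
\def\sI{\mathbf{I}}
\def\sk{\mathbf{k}}
\def\H{\mathrm{H}}
\def\HZ{\mathrm{H}\Z}
\def\HMW{\mathrm{H}_{\mathrm{MW}}}
\def\tZ{\tilde\Z}
\def\SH{\mathrm{SH}}
\def\Sm{\mathrm{Sm}}
\def\cut{\mathrm{cut}}
\def\Spec{\mathrm{Spec}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

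\title[MW-motivic cohomology over Dedekind schemes]{A comparison theorem for MW-motivic cohomology over Dedekind schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a perfect field or a Dedekind scheme with perfect residue fields. We compute, in all bidegrees, the cohomology of smooth $S$-schemes defined by finite MW-correspondences. It is the homotopy fibre product of motivic cohomology and Milnor-Witt $K$-theory over Milnor $K$-theory, up to an explicit term which appears exactly in mixed characteristic $(0,2)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

MW-motivic cohomology is the cohomology of complexes $\tZ(q)$ built from finite cycles with coefficients in symmetric bilinear forms. Calm\`es and Fasel \cite{CF} proved that
\[
\Phi_L:\KMW_n(L)\to\HMW^{n,n}(L,\Z)
\]
is an isomorphism when $L$ is finitely generated over an infinite perfect field of characteristic different from $2$. Over such a base field, Bachmann and Fasel \cite{BF}, building on \cite{Ba17}, determined the other bidegrees as well: $\tZ(q)$ is the homotopy fibre product
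\[
\mathcal P(q):=\Z(q)\times^h_{\sKM_q[-q]}\sKMW_q[-q].
\]
Here we carry out the comparison over arithmetic bases, with no assumption at the prime $2$. In that setting $\Z(q)$ is the cycle complex of Bloch and Levine. Call a closed point $s$ of a Dedekind scheme of generic characteristic zero \emph{dyadic} if its residue field has characteristic $2$. The spectrum of a field has no dyadic point.

\begin{thm*}
Let $S$ be the spectrum of a perfect field, or a Dedekind scheme whose residue fields are perfect. For every $q\in\Z$ there is a fibre sequence of Nisnevich sheaves of spectra on $\Sm_S$
\[
\bigoplus_{s\ \mathrm{dyadic}}s_*(\sKM_{q-1}/2)[1-q]\longrightarrow\tZ(q)\longrightarrow\mathcal P(q).
\]
\end{thm*}

So the description known over fields persists if there is no dyadic point, and otherwise fails in every positive weight. The correction does not reach the diagonal of a local ring $R$ of a smooth $S$-scheme, for which we obtain
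\[
\HMW^{n,n}(R,\Z)\cong\H^{n,n}(R,\Z)\times_{\sKM_n(R)}\sKMW_n(R).
\]
This contains the theorem of \cite{CF}, in every characteristic. We also find that $\HMW^{n,n}(\OO,\Z)\cong\sKMW_n(\OO)$ for the ring of integers $\OO$ of a number field and all $n$. Below the diagonal, the map $\HMW^{p,q}(R,\Z)\to\H^{p,q}(R,\Z)$ is onto, and its only possible kernel is $\sKM_{q-1}/2$ of a dyadic fibre, for $p=q-1$. The introduction of \cite{CF} discusses whether $\tZ(1)$ reduces to the sheaf $\sKMW_1$. Over $\Z$ it does not, since $\HMW^{0,1}(\Spec\,\Z,\Z)=\Z/2$.

Spectra called MW-motivic cohomology have been constructed over Dedekind schemes by Bachmann \cite{Ba22}, when $2$ is invertible, and by Kolderup, R\"ondigs and {\O}stv{\ae}r \cite{KRO}. These definitions are homotopy-theoretic, whereas we start from finite MW-correspondences. For ordinary correspondences, Zhang \cite{Zh} has compared Voevodsky's spectrum with Spitzweck's for suitable coefficient rings. We need an integral comparison of that kind as one step, and prove it along the way.

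The proof follows the strategy of \cite{BF}, which combines effectivity with cancellation. The difficulty is that the restriction of a presheaf of correspondences to a closed fibre is no longer visibly a presheaf of correspondences. We describe it by henselized simplices, a device used in \cite{Ho,DKO}, and run Voevodsky's cancellation argument \cite{Vo10} on these. Our effectivity argument is a variant of his in \cite{Vo04}, and classes with finite support in a motivic spectrum are taken from \cite{EHKSY2}. At a dyadic point we use the filtration by powers of the fundamental ideal. The correction term comes from the first graded piece, because the Bott element $\tau$ vanishes in characteristic $2$.

Two things are not proved here. We define $\tZ(q)$ by motivic localization. Over a perfect field this is the Zariski sheafified Suslin complex of \cite{CF}, but we do not know whether the two agree in mixed characteristic. Also, the displayed formula reduces the bijectivity of $\HMW^{n,n}(R,\Z)\to\sKMW_n(R)$ to a case of Gersten's conjecture for higher Chow groups, which we only verify in the situations of Corollary \ref{cor:diag}.

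Section \ref{sec:def} defines the complexes and the comparison map. Section \ref{sec:main} proves effectivity, constructs a left inverse to suspension on each fibre, and deduces the theorem.

\subsection*{Conventions}
Throughout, $S$ is connected and as in the theorem, with function field $K$. If $\dim S=1$, then $K$ has characteristic zero. A point of $S$ is identified with the morphism $s:\Spec\,\kappa(s)\to S$. Smooth schemes are separated of finite type, and presheaves are extended to essentially smooth schemes by continuity. Complexes are regarded as spectra, and cohomology is Nisnevich cohomology.

We write $\mathrm L$ for motivic localization of presheaves of spectra, $\Omega$ for $\gm$-loops, and $\TT=\A^1/\gm$. The sheaf of $S^1$-spectra underlying $E\wedge\gm^{\wedge q}$, for $E\in\SH(S)$, is the \emph{level} $E_q$. A \emph{prespectrum} is a sequence of presheaves $A_q$, $q\ge0$, with bonding maps $A_q\to\Omega A_{q+1}$. It is \emph{stable} if the maps $\mathrm LA_q\to\Omega\mathrm LA_{q+1}$ are equivalences; the $\mathrm LA_q$ are then the levels of the associated spectrum.

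We use three standard facts. Equivalences of motivic $S^1$-spectra or $\mathbb P^1$-spectra are detected by the functors $s^*$. So is effectivity \cite[Proposition B.3]{BH}. An effective spectrum $E$ with $E_0=0$ is zero.

\section{MW-motivic cohomology}\label{sec:def}

\subsection{Motivic cohomology}

Let $M$ be $\KMW$ or $\KM$. For $X$ essentially smooth over $S$, let $C^*(X,M_n)$ be the Rost-Schmid complex \cite{Mo,BHP,DFJ}. Its term of degree $c$ is the sum, over the points $x$ of codimension $c$, of the groups $M_{n-c}(\kappa(x))$ twisted by $\det(\mathfrak m_x/\mathfrak m_x^2)^\vee$. It is exact in positive degrees when $X$ is local; in mixed characteristic this is proved in \cite{BHP} for $\KMW$ and in \cite{Lu} for $\KM$. It is therefore an acyclic resolution of a sheaf $\mathbf M_n$ on $X$.

These sheaves embed in those of the generic fibre and are stable under all pull-backs. Indeed, the restriction of $\alpha$ to a smooth divisor $z=0$ is the residue of $[z]\alpha$, which is unramified since $d^2=0$. If $\dim S=1$, a choice of uniformizers gives an exact sequence
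\begin{equation}\label{eq:fibres}
0\to\bigoplus_{s\text{ closed}}C^*(X_s,M_{n-1})[-1]\to C^*(X,M_n)\to C^*(X_K,M_n)\to0.
\end{equation}
By the case of fields, $\mathbf M_n$ is thus strictly $\A^1$-invariant, and multiplication by $[t]$ is an equivalence $\mathbf M_n\simeq\Omega\mathbf M_{n+1}$. We get spectra $\sKMW,\sKM\in\SH(S)$ with levels $\sKMW_q$ and $\sKM_q$.

Put $\sI^{(r)}=\mathrm{fib}(\sKMW\to\sKM)\wedge\gm^{\wedge r-1}$. For every field $F$, the kernel of $\KMW_{n-1}(F)\to\KM_{n-1}(F)$ is the power $I^n(F)$ of the fundamental ideal, and $I^n(F)/I^{n+1}(F)=\KM_n(F)/2$; see \cite{Ca} for characteristic $2$. Hence $\sI^{(r)}_q$ is computed on $X$ by $C^*(X,I^{q+r})$, and its cohomology sheaves lie in degrees $0$ and $1$. Multiplication by $\eta$ gives maps
\begin{equation}\label{eq:eta}
\sI^{(r+1)}\to\sKMW\wedge\gm^{\wedge r}\xrightarrow{\ \eta\ }\sI^{(r)},
\end{equation}
whose composite induces the inclusion of complexes. The cofibre of the composite is $\sk^{(r)}=\sk^{(0)}\wedge\gm^{\wedge r}$, with levels computed by $C^*(X,\KM_{q+r}/2)$.

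Trivialize the canonical bundle of $\gm^q$ by the coordinates $u_1,\dots,u_q$. The group of finite MW-correspondences from $X$ to $\gm^q$ is
\[
\tilde c(\gm^q)(X)=\colim_T\H^q_T(X\times\gm^q,\sKMW_q),
\]
where $T$ runs through the closed subsets that are finite over $X$. Components of $T$ which dominate no component of $X$ contribute nothing, so over a field this is the definition of \cite{CF}. Let $\tZ\{q\}$ be the quotient of $\tilde c(\gm^q)$ by the images of the $q$ unit sections.

\begin{defin}
Set $\tZ(q)=\mathrm L\tZ\{q\}[-q]$ for $q\geq0$, and $\tZ(q)=(\Omega^{-q}\tZ(0))[-q]=\sKMW_q[-q]$ for $q<0$. Set $\HMW^{p,q}(X,\Z)=\H^p(X,\tZ(q))$.
\end{defin}

For the agreement with Zariski hypercohomology of the Suslin complex over a perfect field, see \cite{book} or Theorem \ref{thm:GP} below.

\subsection{Classes with finite support}

Let $E\in\SH(S)$. For a finite morphism $p:T\to X$, with $X$ essentially smooth, set $E(T/X)=\mathrm{Hom}_{\SH(X)}(p_*\one,E_X)$. For a smooth $S$-scheme $Y$, set
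\[
c_E(Y)(X)=\colim_{T\subset X\times Y}E(T/X),
\]
with $T$ closed and finite over $X$. This is contravariant in $X$ and covariant in $Y$. If $T$ is closed in an \'etale $\A^N_X$-scheme $U$, purity gives $E(T/X)=E^{2N,N}_T(U)$. In particular $c_E(\gm^q)=\tilde c(\gm^q)$ for $E=\sKMW$. We define $c_E(Y\times\gm^{\wedge q})$ as a quotient in the same way as $\tZ\{q\}$; it is a direct summand of $c_E(Y\times\gm^q)$.

Suppose that $U$ is \'etale over $\A^N_X$, that $T\to U$ is finite, and that $\phi:T\to\A^N$ has zero locus $Z$ finite over $X$. By purity, $E(T/U)$ is the Borel-Moore homology of $T/X$ in bidegree $(2N,N)$. Cap product with the pull-back by $\phi$ of the Thom class defines
\[
\cut_\phi:E(T/U)\to E(Z/X).
\]
We use the following standard properties of this bivariant theory \cite{DJK}.
\begin{enumerate}
\item[(C1)] Cutting commutes with base change in $X$ and with push-forward along finite maps over $U$. Two successive cuts give the cut by the concatenated family of functions.
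\item[(C2)] The cut depends only on an \'etale neighbourhood of the image of $Z$ in $U$. It is additive with respect to decompositions of $Z$ into disjoint closed subsets.
\item[(C3)] Pull-back is an isomorphism $E(T/X)\cong E(T\times\A^1/X\times\A^1)$. Its inverse is the contribution of $t=0$ to the cut by $tv$, for any function $v$ equal to $1$ along $t=0$.
\end{enumerate}

\begin{lem}\label{lem:thom}
There is a $\Sigma_q$-equivariant motivic equivalence
\[
c_E(Y\times\gm^{\wedge q})[q]\simeq\mathrm{cone}\big(c_E(Y\times(\A^q\smallsetminus0))\to c_E(Y\times\A^q)\big),
\]
where $\Sigma_q$ acts on the shift by the sign. The cyclic permutation of three factors is homotopic to the identity on $\mathrm Lc_E(Y\times\gm^{\wedge3})$.
\end{lem}

\begin{proof}
For $J\subset\{1,\dots,q\}$, let $U_J\subset\A^q$ be the locus where $u_j\ne0$ for all $j\in J$. The functor $c_E$ preserves $\A^1$-homotopies. Contracting $\A^1$ to $1$, we find that the total complex of the cube $J\mapsto c_E(Y\times U_J)$ is $\A^1$-equivalent to the left-hand side.

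This total complex maps to the right-hand side. If $X$ is henselian local, every support is a disjoint union of local schemes. For $U\subset\A^q$ open, we then have $c_E(Y\times U)(X)=\bigoplus_zc_z$. Here $z$ runs through the closed points of the closed fibre of $X\times Y\times U$, and $c_z$ is the colimit over the local supports with closed point $z$. Both complexes are thus quasi-isomorphic to the sum of the $c_z$ with $u(z)=0$.

The last claim holds because the cyclic permutation is a product of elementary matrices in $\mathrm{SL}_3(\Z)$.
\end{proof}

\subsection{The homomorphism}

Let $\square=\mathbb P^1\smallsetminus\{1\}$ and $D=\square/\{0,\infty\}\simeq S^1$. For $T\subset X\times\gm^q$ closed and finite over $X$, put $W_T=(X\times\square^q)/(X\times\square^q\smallsetminus T)$ and
\[
\Lambda^E_q(X)=\colim_T\mathrm{map}(W_T,E\wedge\TT^{\wedge q}).
\]
This presheaf of spectra is exact in $E$, and $\Lambda_0^E=E_0$.

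Write $t$ and $u$ for the coordinates on source and target in $\gm\times\gm$, and let $\Gamma$ be the diagonal. By excision, the function $u-t$ gives a map $W_\Gamma\to\TT$. We have $W_{T\times\Gamma}=W_T\wedge W_\Gamma$, and $\Gamma$ does not meet $\{1\}\times\square$. So we obtain bonding maps $\Lambda^E_q\to\Omega\Lambda^E_{q+1}$. Let $\Lambda E\in\SH(S)$ be the associated spectrum.

\begin{lem}\label{lem:pi}
We have $\pi_i\Lambda^E_q=c_{E[-i]}(\gm^{\wedge q})$. The bonding maps induce $\beta\mapsto\beta\times e$, where $e$ is the identity of $\gm$ minus the constant map $1$.
\end{lem}

\begin{proof}
The cohomology of $X\times\square^q$ with supports in $T$ is the total cofibre of a cube. Its vertices are the cohomologies of $X\times\gm^q$ with supports in $T\cap\{u_j=1,\ j\in J\}$. In the colimit over $T$, the homotopy groups of the vertices are the groups $c_{E[-i]}(\gm^{q-|J|})(X)$, and the edges are induced by the unit sections. The projections split these edges compatibly, which gives the first claim. Under purity, the identity of $\gm$ is the Thom class of $u-t$, which gives the second.
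\end{proof}

\begin{lem}
The composite $\gamma:\gm\wedge D\to\TT$ of the collapse map and $u-t$ is an equivalence in $\SH(S)$.
\end{lem}

\begin{proof}
We may work over a perfect field $k$. By Morel's theorem, the class of $\gamma$ lies in $\sKMW_1(\gm)\subset\KMW_1(k(t))$. With the coordinate $z=1/(1-u)$ on $\square\cong\A^1$, we have $(u-t)/(u-1)=1-z+zt$. This function defines the usual equivalence $\gm\wedge S^1\simeq\TT$, whose class is $\epsilon[t]$ for a unit $\epsilon\in\mathrm{GW}(k)$. On $\Gamma$ the two functions differ by the factor $t-1$. So $\gamma$ has class $\epsilon\langle t-1\rangle[t]$, which is $\epsilon\langle-1\rangle[t]$ by the Steinberg relation.
\end{proof}

A support $T$ avoids the faces $u_j\in\{0,\infty\}$, so there is a collapse map $X_+\wedge D^{\wedge q}\to W_T$. Using $\gamma^{\wedge q}$ to identify $\mathrm{map}(X_+\wedge D^{\wedge q},E\wedge\TT^{\wedge q})$ with $E_q(X)$, we get a map of prespectra
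\[
\theta:\Lambda^E_q\to E_q,
\]
which is natural in $E$ and is the identity in level $0$. We put $N_q(E)=\mathrm{fib}(\mathrm L\Lambda_q^E\to E_q)$.

Call $E$ \emph{bounded} if $\pi_i\Lambda_q^E=0$ for all $i>0$ and $q\geq0$. Supports have codimension at least $q$, so the Rost-Schmid complexes show that $\sKMW$, $\sKM$, $\sI^{(r)}$ and $\sk^{(r)}$ are bounded.

\section{Main theorem}\label{sec:main}

\subsection{Effectivity}

\begin{prop}\label{prop:eff}
For every $E$, the suspension spectrum of $c_E(\gm^{\wedge q})$ is $q$-effective.
\end{prop}

\begin{proof}
Let $\mathcal C$ be the category of pairs $(X,T)$, with $X\in\Sm_S$ and $T\subset X\times\A^q$ closed and finite over $X$. A morphism $(X',T')\to(X,T)$ is a map $g:X'\to X$ with $g^{-1}T\subset T'$. For a presheaf of abelian groups $P$ on $\mathcal C$, define presheaves on $\Sm_S$ by
\[
\Psi_0P(X)=\bigoplus_{v\in\A^q(X)}\ \colim_{T\cap v(X)=\emptyset}P(X,T),\qquad
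\Psi_1P(X)=\bigoplus_{v\in\A^q(X)}\ \colim_{T}P(X,T).
\]
The colimits are filtered, so both functors are exact and preserve sums. If $P$ is the free presheaf on $(X,T)$, the map $\Psi_0P\to\Psi_1P$ is
\[
\Z[X\times\A^q\smallsetminus T]\to\Z[X\times\A^q].
\]
Its cone is $q$-effective. Indeed, over a point $s$ the set $T_s$ has codimension at least $q$. Since $\kappa(s)$ is perfect, $T_s$ has a stratification by smooth schemes, to which purity applies. Resolving an arbitrary $P$ by sums of free presheaves, we see that the cone of $\Psi_0P\to\Psi_1P$ is always $q$-effective.

Take $P(X,T)=E(T/X)$. Translation by $-v$ on the summand of index $v$ identifies $\Psi_0P\to\Psi_1P$ with the tensor product of $c_E(\A^q\smallsetminus0)\to c_E(\A^q)$ and $\Z[\A^q]$. Lemma \ref{lem:thom} finishes the proof.
\end{proof}

\subsection{Restriction to a fibre}

Fix $s\in S$, possibly generic. Let $V=\OO_{S,s}$, let $k$ be its residue field, and let $\pi$ generate its maximal ideal. By continuity we may replace $S$ with $\Spec\,V$. For a smooth affine $V$-scheme $X$, let $X^h$ be the henselization along $X_k$. For a presheaf of abelian groups $F$, consider the complex
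\[
F^h(X)=F\big((X\times\Delta^\bullet)^h\big).
\]
The usual prism argument shows that its homology is $\A^1$-invariant in $X$. We shall use two results of Elkik \cite{El}. Smooth affine $k$-schemes lift to smooth affine $V$-schemes, and maps to a smooth affine scheme lift along henselian pairs.

\begin{lem}\label{lem:hens}
There is a presheaf of complexes $C$ on smooth affine $k$-schemes with $\mathrm LC\simeq s^*\mathrm LF$ and natural quasi-isomorphisms $F^h(X)\simeq C(X_k)$.
\end{lem}

\begin{proof}
Let $C$ be the Suslin complex of the derived left Kan extension of $F$ along $X\mapsto X_k$, restricted to affine schemes. Then $\mathrm LC\simeq s^*\mathrm LF$. As $X^h$ is a limit of \'etale $X$-schemes with special fibre $X_k$, there is a natural map $F^h(X)\to C(X_k)$. Both sides preserve homotopy colimits in $F$, so we may assume that $F=\Z[Y]$ with $Y$ smooth and affine.

It suffices to show that $Y((X\times\Delta^\bullet)^h)\to Y(X_k\times\Delta^\bullet)$ is a trivial Kan fibration. A lifting problem for $\partial\Delta^n\subset\Delta^n$ is a map to $Y$ from the closed subscheme $\pi t_0\cdots t_n=0$ of $(X\times\Delta^n)^h$. This pair is henselian, so the map extends.
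\end{proof}

\begin{lem}\label{lem:finite}
Let $X$ be smooth and affine over $V$, and let $U$ be affine and \'etale over $\A^N_X$. Let $T\to U^h$ be finite, and let $\phi:T\to\A^N$ have zero locus $Z$. If $Z_k$ is finite over $X_k$, then $Z$ is finite over $X^h$, and cutting defines a map $E(T/U^h)\to E(Z/X^h)$.
\end{lem}

\begin{proof}
Descend $T$ and $\phi$ to an affine \'etale neighbourhood $U'$ of $U_k$ in $U\times_XX^h$. The zero locus $Z'$ there is affine of finite type over $X^h$, with finite special fibre. By Zariski's main theorem and the lifting of idempotents, $Z'=Z_1\sqcup Z_2$, where $Z_1$ is finite over $X^h$ and $Z_2$ has empty special fibre. Then $Z=(Z')^h=Z_1$.

The image of $Z_2$ in $U'$ is closed. It does not meet the image of $Z_1$, all of whose closed points are in the special fibre. After removing it we can cut. By (C2), the cuts are compatible as $U'$ shrinks.
\end{proof}

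A framed correspondence from $X_0$ to $X_0'$ over $k$ consists of a closed subset $Z\subset\A^N_{X_0}$ finite over $X_0$, an \'etale neighbourhood $U_0$ of $Z$, a map $\phi_0:U_0\to\A^N$ with zero locus $Z$, and a map $g_0:U_0\to X_0'$. It is taken up to shrinking $U_0$. The following theorem is due to Garkusha and Panin \cite{GP}. For its extension to finite fields and to characteristic $2$, due to Druzhinin, Kylling and Panin, see \cite[\S3.4, \S3.5]{EHKSY}.

\begin{thm}\label{thm:GP}
Let $k$ be perfect, and let $P$ be an $\A^1$-invariant presheaf of abelian groups on the framed correspondences between smooth $k$-schemes. Assume that the action is additive in disjoint supports, and that the correspondences $(X_0\times0,\A^1_{X_0},t,\mathrm{pr})$ act as the identity. Then $P_{\mathrm{Zar}}=P_{\mathrm{Nis}}$ is strictly $\A^1$-invariant, and $(P_{-1})_{\mathrm{Nis}}=(P_{\mathrm{Nis}})_{-1}$.
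\end{thm}

Here $P_{-1}(X_0)$ is the kernel of $P(X_0\times\gm)\to P(X_0\times1)$, and $P_{-r}$ is the $r$-fold iterate.

\begin{prop}\label{prop:sheaves}
Let $F$ be $c_E(Y)$ or $c_E(Y\times\gm^{\wedge q})$. Then $P_i:X_k\mapsto\H_iF^h(X)$ extends to a presheaf as in Theorem \ref{thm:GP}. For all $r\geq0$, the $i$-th homotopy sheaf of $\Omega^rs^*\mathrm LF$ is the sheaf associated with $(P_i)_{-r}$.
\end{prop}

\begin{proof}
A \emph{model} of $X_0\in\Sm_k$ is a smooth affine $V$-scheme $X$ with a map $X_k\to X_0$ that is a torsor under a vector bundle. Models exist by the Jouanolou-Thomason trick and Elkik's theorem. Put $P_i(X_0)=\H_iF^h(X)$.

Take a framed correspondence from $X_0$ to $X_0'$ and models $X$, $X'$. Pull it back to $X_k$ and shrink $U_0$ so that it is affine. Then $g_0$ lifts to the torsor $X'_k$. Lift $U_0$ to an affine \'etale $\A^N_X$-scheme $U$, and lift $\phi_0$ to $\phi$. After replacing $U$ by an \'etale neighbourhood of $U_0$, lift $g_0$ to $g:U\to X'$. Lemma \ref{lem:finite}, applied over each $X\times\Delta^n$, and (C1) give a chain map
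\[
\cut_\phi\circ g^*:F^h(X')\to F^h(X).
\]

By (C2), this map does not change when $U_0$ shrinks. Two choices of lifts are joined by a lift over $X\times\A^1$. For $\phi$, interpolate linearly. For $g$, interpolate linearly in the torsor on the special fibre, and extend from the subscheme $\pi\lambda(1-\lambda)=0$ of $(U\times\A^1_\lambda)^h$. So the map on homology depends only on the framed correspondence.

A composite of lifts is a lift of the composite, so (C1) gives functoriality. Applied to identities, this also shows that $P_i(X_0)$ is independent of the model. The remaining hypotheses of Theorem \ref{thm:GP} follow from (C2) and (C3).

On affine schemes, the $P_i$ are the homology presheaves of the complex $C$ of Lemma \ref{lem:hens}. By Theorem \ref{thm:GP}, the Nisnevich localization of $C$ is $\A^1$-invariant, so it equals $s^*\mathrm LF$. Over a perfect field, $\Omega$ acts on homotopy sheaves by $(-)_{-1}$ \cite{Mo}. The last assertion follows by applying Theorem \ref{thm:GP} repeatedly.
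\end{proof}

\subsection{A left inverse}

We keep the notation of the previous subsection. Consider a class
\[
\alpha\in c_E(Y\times\gm)\big((X\times\gm)^h\big)
\]
with support $T$, and let $t$ and $u$ be the coordinates on the two copies of $\gm$. On $T_k$, both $u$ and $u^{-1}$ are integral over $\OO(X_k)[t^{\pm1}]$. Substitute $u=t^n$ in their equations. For $n$ large, this shows that $t$ and $t^{-1}$ are integral over $\OO(X_k)$ on the locus $u=t^n$ of $T_k$. That locus is therefore finite over $X_k$, and so is the locus $t^n=1$. By Lemma \ref{lem:finite} we can set
\[
\rho_n(\alpha)=\cut_{1-t^n}(\alpha)-\cut_{u-t^n}(\alpha)\in c_E(Y)(X^h).
\]
For a fixed support and large $n$, this is additive and compatible with base change in $X$, push-forward in $Y$ and enlargement of the support. Hence any finite set of identities between chains of the complexes $F^h$ is preserved by $\rho_n$ for $n$ large.

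\begin{lem}\label{lem:left}
The map $\rho_n$ kills the classes supported on $u=1$. For $n\geq2$, we have $\rho_n(\beta\times e)=\beta$.
\end{lem}

\begin{proof}
The first claim is clear. For the second, let $\beta\in E(T/X^h)$. We must show that its pull-back to $T\times\gm$ satisfies $\cut_{1-t^n}\beta-\cut_{t-t^n}\beta=\beta$ in $E(T/X^h)$.

On $T\times\A^1$, the zero locus of $1-\lambda+\lambda t-t^n$ is finite over $T\times\A^1_\lambda$. By (C3), the cuts by $1-t^n$ and $t-t^n$ on $T\times\A^1$ therefore agree. The first zero locus lies in $T\times\gm$. The second has the additional component $t=0$, which contributes $\beta$ by (C3).
\end{proof}

\begin{prop}\label{prop:stable}
For every $E$ and $s$, the prespectrum $(s^*\mathrm Lc_E(\gm^{\wedge q}))_q$ is stable.
\end{prop}

\begin{proof}
Let $F_q=c_E(\gm^{\wedge q})$, and let $P^q_i$ be the associated presheaves. By Proposition \ref{prop:sheaves}, we must show that $-\times e:P_i^q\to(P_i^{q+1})_{-1}$ is an isomorphism after sheafification.

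If $b$ is a cycle and $b\times e$ is a boundary, then applying $\rho_n$ for $n$ large shows that $b$ is a boundary. This proves injectivity.

For surjectivity, let $a\in F^h_{q+1}(X\times\gm)$ be a cycle representing a class in $(P^{q+1}_i)_{-1}(X_k)$. Consider the cycles $a\times e\times e$ and $e\times a\times e$ in $F^h_{q+3}(X\times\gm^3)$. The notation records the position of $a$ among the three source coordinates and the last three target coordinates. The two cycles differ by a cyclic permutation of the source and one of the target.

Both permutations act trivially on the homotopy sheaves of $\Omega^3s^*\mathrm LF_{q+3}$. For the target this is Lemma \ref{lem:thom}. For the source it follows in the same way from $\gm^{\wedge3}[3]\simeq\A^3/(\A^3\smallsetminus0)$. By Proposition \ref{prop:sheaves}, the two cycles become homologous on a Nisnevich cover of $X_k$. This cover lifts to affine \'etale $X$-schemes, so we may assume that they are homologous over $X$.

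Apply $\rho_n$ to the third pair of coordinates, with $n$ large. By Lemma \ref{lem:left}, the cycles $a\times e$ and $e\times a$ are homologous. Now apply $\rho_m$ to the second pair, with $m$ large. We find that $a$ is homologous to $\rho_m(a)\times e$.
\end{proof}

Call a spectrum $B$ \emph{good at $s$} if $s^*B$ is effective and the prespectrum $(s^*B_q)_{q\geq0}$ is stable. Call it \emph{good} if this holds for all $s$. Good spectra are closed under shifts, cofibres and $-\wedge\gm$. If $s$ is closed and $B'\in\SH(\kappa(s))$ is effective, then $s_*B'$ is good.

\begin{coro}\label{cor:criterion}
Let $E$ be bounded.
\begin{enumerate}
\item If the presheaf $\pi_iE_0$ is locally zero, then $\mathrm L\pi_i\Lambda^E_q=0$ for all $q$.
\item The spectrum $\Lambda E$ is effective, and $(s^*\mathrm L\Lambda^E_q)_q$ is stable for all $s$.
\item Let $B\to E$ be a map inducing an equivalence $B_0\simeq E_0$. Then $\theta$ lifts to $\Lambda E\to B$. If $B$ is good at $s$, then $s^*\mathrm L\Lambda^E_q\to s^*B_q$ is an equivalence for all $q\geq0$.
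\end{enumerate}
\end{coro}

\begin{proof}
By Lemma \ref{lem:pi} and Propositions \ref{prop:eff} and \ref{prop:stable}, the prespectrum $(s^*\mathrm L\pi_i\Lambda^E_q)_q$ is stable and defines an effective spectrum. If its level $0$ vanishes, then all its levels vanish. This proves (1).

Since $E$ is bounded, the prespectrum $\Lambda^E$ is a filtered colimit of finite extensions of shifts of the $\pi_i\Lambda^E$. This proves (2).

In (3), the lift exists because $\Lambda E$ is effective. The map $s^*\Lambda E\to s^*B$ is a map of effective spectra. By stability its levels are the maps in the statement, and in level $0$ it is an equivalence. Hence it is an equivalence.
\end{proof}

\subsection{Proof of the main theorem}

Let $\HZ$ be Spitzweck's spectrum \cite{Sp}, with levels $\Z(q)[q]$. We need three facts about it.
\begin{enumerate}
\item[(H1)] It is very effective, and it is the zero slice of the sphere \cite[\S13, Appendix B]{BH}.
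\item[(H2)] It is stable under base change. For $s$ a closed point of a one-dimensional $S$, we have $s^!\HZ\simeq\HZ\wedge\gm^{\wedge-1}[-1]$ as $\HZ$-modules \cite{Sp}.
\item[(H3)] On local rings essentially smooth over a field or a Dedekind domain, the graded ring $\Z(*)$ is left Kan extended from smooth $\Z$-algebras. This is \cite[Corollary 2.12]{Bo} together with \cite[Theorem 6.1]{BK}; see also \cite[\S7.1]{BEM}.
\end{enumerate}
By (H3), we have $s^*\Z(q)\simeq\Z(q)$ compatibly with the bonding maps. So $\HZ$ is good.

\begin{prop}\label{prop:milnor}
There are equivalences $\mathrm L\Lambda_q^{\sKM}\simeq\Z(q)[q]$ for $q\geq0$. Over a field, they identify $\theta$ in degree $0$ with the isomorphism of Nesterenko, Suslin and Totaro.
\end{prop}

\begin{proof}
Since $\sKM_{-1}=0$, the unit $\one\to\sKM$ factors through the zero slice $\HZ$. The resulting map is an equivalence in level $0$, and it sends symbols to symbols. Apply Corollary \ref{cor:criterion}(3).
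\end{proof}

\begin{prop}\label{prop:graded}
For $q\geq0$, we have $N_q(\sk^{(r)})=0$ if $r\geq2$, and
\[
N_q(\sk^{(1)})\simeq\bigoplus_{s\ \mathrm{dyadic}}s_*(\sKM_{q-1}/2)[1].
\]
\end{prop}

\begin{proof}
Write $H=\HZ/2$. As above, the unit factors through a map $H\to\sk^{(0)}$. Over a field of characteristic $2$, this map is an equivalence \cite{GL}. In that case all $\sk^{(r)}$ with $r\geq0$ are good, and we are done.

Assume now that $\mathrm{char}\,K\neq2$. The unit $-1$ defines $\tau:H\wedge\gm^{\wedge-1}[1]\to H$. Its composite with $H\to\sk^{(0)}$ is null, by (H1) and because the levels of $\sk^{(0)}$ have no negative cohomology. We obtain a map $H/\tau\to\sk^{(0)}$; let $Q$ be its fibre. By Voevodsky's solution of the Milnor conjecture \cite{Vo03}, $Q$ vanishes over $K$. Hence $Q=\bigoplus s_*s^!Q$, the sum being over the closed points, and $Q=0$ if $S$ is a field.

By (H2) and \eqref{eq:fibres}, applying $s^!$ to our map and twisting by $\gm[1]$ gives a map from $H/\tau$, formed over $\kappa(s)$, to a homotopy module with sheaves $\sKM_*/2$. This map is an isomorphism on the zeroth homotopy sheaves. To see this, evaluate at the generic point of the special fibre of a smooth scheme. Both groups are then $\KM_*/2$ of that point, and the map commutes with the surjective tame symbols coming from the function field.

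If $s$ is not dyadic, $H/\tau$ has no other homotopy sheaves over $\kappa(s)$, so $s^!Q=0$. If $s$ is dyadic, then $\tau=0$ over $\kappa(s)$. In that case $H/\tau=H\oplus H\wedge\gm^{\wedge-1}[2]$, and $H$ is the homotopy module $\sKM_*/2$. Thus
\[
Q\simeq\bigoplus_{s\ \mathrm{dyadic}}s_*\big(H\wedge\gm^{\wedge-2}\big)[1].
\]

The spectrum $(H/\tau)\wedge\gm^{\wedge r}$ is good for $r\geq1$, and $Q\wedge\gm^{\wedge r}$ is good for $r\geq2$. So $\sk^{(r)}$ is good for $r\geq2$, and $N_q(\sk^{(r)})=0$ by Corollary \ref{cor:criterion}(3).

The level $0$ of $Q\wedge\gm$ vanishes. The same corollary therefore applies to $(H/\tau)\wedge\gm\to\sk^{(1)}$, and gives $N_q(\sk^{(1)})\simeq(Q\wedge\gm)_q$.
\end{proof}

\begin{prop}\label{prop:I2}
For $q\geq0$, we have $N_q(\sI^{(2)})=0$.
\end{prop}

\begin{proof}
Fix $s$ and localize $S$ at $s$. We show that $s^*N_q(\sI^{(2)})=0$.

Suppose first that $k=\kappa(s)$ has characteristic different from $2$. Let $\underline I^n$ be the sheaf associated with the $n$-th power of the fundamental ideal of the Witt ring. Jacobson \cite{Ja} proved that $\underline I^0$ is resolved by its Gersten complex, and that $\underline I^n/\underline I^{n+1}$ is the sheaf associated with $\H^n_{\mathrm{\acute et}}(-,\Z/2)$. The latter is resolved by $C^*(-,\KM_n/2)$ \cite{Ge}. By induction on $n$, we get $\sI^{(2)}_q\simeq\underline I^{q+2}$. So $\sI^{(2)}$ is a twist of the spectrum constructed in \cite[\S2]{Ba22}.

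The Witt ring and its fundamental ideal are unchanged by reduction along a henselian pair containing $1/2$. Lemma \ref{lem:hens} then identifies the prespectrum $(s^*\sI^{(2)}_q)_q$ with the spectrum $\sI^{(2)}$ of $k$. This spectrum is effective. Indeed, $\sI^{(1)}$ is the fibre of the map from the effective cover of $\sKMW$ to $\HZ$, by \cite[Theorem 17]{Ba17}. Thus $\sI^{(2)}$ is good at $s$, and Corollary \ref{cor:criterion}(3) applies.

Suppose now that $k$ has characteristic $2$. By Proposition \ref{prop:graded}, we have $N_q(\sI^{(2)})\simeq N_q(\sI^{(r)})$ for all $r\geq2$. Let $E=\sI^{(r)}$. By Corollary \ref{cor:criterion}(1), $\mathrm L\Lambda_q^E$ is an extension of the sheaves $\mathrm LF_j[-j]$ for $j=0,1$, where $F_j=c_{E[j]}(\gm^{\wedge q})$.

Let $X$ be smooth and affine over $V$, of relative dimension $d$. The group $F_j((X\times\Delta^m)^h)$ is a subquotient of a sum of twisted groups $I^{r-j}(\kappa)$. Each field $\kappa$ has transcendence degree at most $d+m$, either over $k$ or over the fraction field $K^h$ of the henselization of $V$. We claim that $I^n(\kappa)=0$ for $n>d+m+2$.
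\begin{itemize}
\item In characteristic $2$, this holds because $k$ is perfect, so that $[\kappa:\kappa^2]\leq2^{d+m}$.
\item In characteristic $0$, we have $\mathrm{cd}_2(K^h)\leq2$, again because $k$ is perfect. The claim follows from the Milnor conjecture and the Arason-Pfister theorem.
\end{itemize}
So the complexes $F_j^h(X)$ vanish in degrees less than $r-d-3$. By Proposition \ref{prop:sheaves}, the homotopy sheaves of $s^*\mathrm L\Lambda^E_q$ in degrees less than $r-d-4$ vanish on all smooth $k$-schemes of dimension $d$. The same holds for $s^*E_q$, because $E_q=\Lambda_0^{E'}$ with $E'=\sI^{(r+q)}$. Letting $r$ tend to infinity, we find that all homotopy sheaves of $s^*N_q(\sI^{(2)})$ vanish.
\end{proof}

\begin{thm}\label{thm:main}
For every $q\in\Z$, the forgetful map and $\theta$ define a fibre sequence
\[
\bigoplus_{s\ \mathrm{dyadic}}s_*(\sKM_{q-1}/2)[1-q]\longrightarrow\tZ(q)\longrightarrow\mathcal P(q).
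\]
\end{thm}

\begin{proof}
For $q<0$ the first term vanishes and the other two are $\sKMW_q[-q]$. Let $q\geq0$. The level $\sKMW_0$ is a sheaf in degree $0$. So Lemma \ref{lem:pi} and Corollary \ref{cor:criterion}(1) give $\mathrm L\Lambda_q^{\sKMW}\simeq\tZ(q)[q]$. By Proposition \ref{prop:milnor} and the naturality of $\theta$, we obtain a commutative square
\[
\begin{array}{ccc}
\tZ(q)[q]&\xrightarrow{\ \theta\ }&\sKMW_q\\
\downarrow&&\downarrow\\
\Z(q)[q]&\xrightarrow{\ \theta\ }&\sKM_q.
\end{array}
\]
Its total fibre is $N_q(\sI^{(1)})$. By Proposition \ref{prop:I2}, this equals $N_q(\sk^{(1)})$, which was computed in Proposition \ref{prop:graded}.
\end{proof}

\begin{coro}\label{cor:local}
Let $R$ be a local ring of a smooth $S$-scheme, at a point above $s\in S$.
\begin{enumerate}
\item For all $n\in\Z$, we have $\HMW^{n,n}(R,\Z)\cong\H^{n,n}(R,\Z)\times_{\sKM_n(R)}\sKMW_n(R)$.
\item For $p<q$, the map $\HMW^{p,q}(R,\Z)\to\H^{p,q}(R,\Z)$ is surjective. Its kernel is $(\sKM_{q-1}/2)(R\otimes\kappa(s))$ if $p=q-1$ and $s$ is dyadic, and is zero otherwise.
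\end{enumerate}
\end{coro}

\begin{proof}
The sheaf $\sKM_{q-1}/2$ has no higher cohomology on the local ring $R\otimes\kappa(s)$. The Mayer-Vietoris sequence shows that $\H^q(R,\mathcal P(q))$ is the fibre product in (1), and that $\H^p(R,\mathcal P(q))=\H^{p,q}(R,\Z)$ for $p<q$. It only remains to show, for $s$ dyadic, that the connecting map
\[
\delta:\H^{q-2,q}(R,\Z)\to(\sKM_{q-1}/2)(R\otimes\kappa(s))
\]
is zero. Its target embeds in the value at the generic point of $R\otimes\kappa(s)$. So we may assume that $R$ is a discrete valuation ring with uniformizer $\pi\in V$; let $F$ be its fraction field.

The proof of the theorem shows that the prespectrum $\Lambda^{\sI^{(1)}}$ is stable, so $\Lambda\sI^{(1)}$ is the effective cover $f_0\sI^{(1)}$. The map $\delta$ is induced by the effective cover of the boundary map $\sKM\to\sI^{(1)}[1]$. By \eqref{eq:eta}, this boundary map factors through $\sk^{(0)}$, whose effective cover is $\HZ/2$. Hence $\delta$ factors through a map defined on $\H^{q-2,q}(R,\Z/2)$. This map comes from a map of spectra, so it commutes with multiplication by units of $R$.

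By (H2), \cite{GL} and \cite{Vo03}, we have
\[
\H^{q-2,q}(R,\Z/2)=\H^{q-2,q}(F,\Z/2)=\tau^2\,\KM_{q-2}(F)/2.
\]
As $q$ varies, these groups are generated over the symbols of units by $\tau^2$ and $\tau^2\{\pi\}$. Both classes are defined over $V$, so their images come from $\KM_1(\kappa(s))/2$ and $\KM_2(\kappa(s))/2$. These groups vanish, since $\kappa(s)$ is perfect of characteristic $2$.
\end{proof}

\begin{coro}\label{cor:diag}
The map $\theta:\HMW^{n,n}(R,\Z)\to\sKMW_n(R)$ is an isomorphism in each of the following cases.
\begin{enumerate}
\item $R$ is local and essentially smooth over a perfect field, and $n\in\Z$.
\item $R$ is local and essentially smooth over $S$, and $n\leq2$.
\item $R$ is a localization of the ring of integers of a number field, and $n\in\Z$.
\end{enumerate}
When $R=L$ is a field, $\theta$ is inverse to $\Phi_L$.
\end{coro}

\begin{proof}
The fibre product formula of Corollary \ref{cor:local}(1) also holds in case (3), taking $S=\Spec\,R$, because the closed fibres are then points. So it suffices to show that $\H^{n,n}(R,\Z)\to\sKM_n(R)$ is bijective.

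In case (1), this follows from the theorem of Nesterenko, Suslin and Totaro and the Gersten resolution over a field.

In case (2), the fibre of $\Z(n)\to\sKM_n[-n]$ vanishes for $n\leq1$. For $n=2$, it is killed by each $s^!$ and by $\Omega$. It is therefore the direct image from $K$ of a complex whose cohomology sheaves lie in degrees at most $1$ and have zero contraction. Such sheaves have no higher cohomology, and the claim follows.

In case (3), let $K$ be the number field. By localization, the map is onto, and its kernel is the cokernel of
\[
\H^{n-1,n}(K,\Z)\to\bigoplus_s\H^{n-2,n-1}(\kappa(s),\Z).
\]
The fields $\kappa(s)$ are finite, so the target vanishes unless $n=3$. For $n=3$ it is $\bigoplus_sK_3(\kappa(s))$, and $K_4(K)$ surjects onto this group by Soul\'e's theorem \cite[V.6.8]{We}. We have $\H^{0,2}(K,\Z)=0$: this group is torsion by Borel's theorem and torsion-free by the norm residue theorem. The motivic spectral sequence is compatible with localization \cite{Le}, so the surjection factors through $\H^{2,3}(K,\Z)$.

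Finally, $\theta$ is the identity in weights at most $0$. It commutes with the bonding maps, that is, with multiplication by symbols. Hence $\theta\Phi_L=\mathrm{id}$.
\end{proof}

\begin{coro}
Let $X$ be smooth over $S$, and let $r$ be the total number of connected components of its dyadic fibres. Then $\HMW^{0,1}(X,\Z)\cong(\Z/2)^r$, and $\HMW^{p,1}(X,\Z)\cong\H^{p-1}(X,\sKMW_1)$ for $p\neq0$.
\end{coro}

\begin{proof}
We have $\mathcal P(1)=\sKMW_1[-1]$. The constant sheaf $\sKM_0/2$ has no higher cohomology on smooth schemes over a field. Now apply Theorem \ref{thm:main}.
\end{proof}

\end{document}
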